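\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of non-embedding]
{A short proof that \(L_q(0,1)\), \(q\neq2\), does not embed into
the Lorentz--Schatten ideal \(\mathcal C_{p,q}\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao and Huang showed that, for all \(0<p,q<\infty\),
\[
 L_q(0,1)\hookrightarrow\mathcal C_{p,q}
 \quad\Longleftrightarrow\quad q=2.
\]
We give a short, self-contained proof.  An embedding with \(q\neq2\)
would produce a positive operator-valued measure \(\nu\) on \((0,1)\)
with \(\|\nu(B)^{1/2}\|_{p,q}\) comparable to \(|B|^{1/q}\).
Additivity rules this out for \(q<2\), and Lyapunov's convexity
theorem rules it out for \(q>2\).
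\end{abstract}

\maketitle

\section{Introduction}

Given \(0<p,q<\infty\), the Lorentz--Schatten ideal
\(\mathcal C_{p,q}\) consists of the compact operators on
\(H=\ell_2\) whose singular values belong to the Lorentz space
\(\ell_{p,q}\).  The scalars may be real or complex.  We write
\(X\hookrightarrow Y\) when there is an isomorphic embedding of \(X\)
into \(Y\).

The first non-embedding result for \(q>2\) is due to Arazy and
Lindenstrauss \cite[Theorem~6]{AL}, who obtained
\(L_q(0,1)\not\hookrightarrow\mathcal C_{p,q}\) for \(p=q\).  The work
of Astashkin, Huang, and Sukochev \cite{AHS} covers \(2<p\leq q\).
Huang, Sukochev, and Zanin \cite[Lemma~3.7]{HSZ} treated \(q<2\) for
every \(p\).  Gao and Huang \cite{GH} recently settled the remaining
cases, with the following outcome.

\begin{theorem}[{\cite[Theorem~1.1]{GH}}]\label{thm:main}
For all \(p,q\in(0,\infty)\), the space \(L_q(0,1)\) embeds
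isomorphically into \(\mathcal C_{p,q}\) if and only if \(q=2\).
\end{theorem}

By \cite[Theorem~1.5]{HSZ}, an embedding
\(L_{p_1,q_1}(0,1)\hookrightarrow\mathcal C_{p_2,q_2}\) forces
\(p_1=q_1=2\) or \(p_1=q_1=q_2>2\).  Theorem~\ref{thm:main} removes
the second alternative.

For \(q>2\), the proof in \cite{GH} uses a quasi-Banach version
\cite{HSY} of Arazy's decomposition theorem, lower estimates for
one-sided disjoint operators, a perturbed Haar system, and the matrix
Bernstein inequality.  These are combined in an inductive construction
of disjoint compressions.  The case \(q<2\) is quoted from \cite{HSZ},
where it rests on stable random variables and Holub's theorem on
spaces of compact operators.

We prove Theorem~\ref{thm:main} without these tools, by one
construction for all \(q\neq2\).  The idea is to take weak limits of
\emph{squares} of operators in the range of the embedding.  These
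limits form a positive operator-valued measure.  All its values are
dominated by a single compact operator, its total mass, and this
reduces the problem to finite dimensions in one step.  Apart from
elementary facts about singular values and \(L_q\), the only result we
quote is Lyapunov's convexity theorem.

Several ideas come from earlier work.  From \cite{GH} we take the plan
of making the images of disjoint pieces orthogonal and then comparing
\(t^{1/2}\) with \(t^{1/q}\) on a well-chosen set of measure \(t\).
The splitting into column, row, and diagonal parts in
Section~\ref{sec:squares} is that of \cite{AL,Arazy}.  Applying
Lyapunov's theorem to finite-rank approximations is a familiar device
in the theory of narrow operators \cite{PR}.

Section~\ref{sec:disjoint} fixes notation and shows that disjoint
sequences are not Hilbertian.  Section~\ref{sec:squares} estimates the
weak limit of the squares of a Hilbertian sequence.
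Section~\ref{sec:proof} constructs the measure and deduces
Theorem~\ref{thm:main}.

\section{Disjoint sequences}\label{sec:disjoint}

The singular values of a bounded operator \(x\) on \(H\) are
\begin{equation}\label{eq:maxmin}
 \mu_j(x)=\sup_{\dim V=j}\ \min_{\xi\in V,\ \|\xi\|=1}\|x\xi\|
 \qquad(j\geq1),
\end{equation}
and \(x\) is compact exactly when \(\mu_j(x)\to0\).  We denote the
operator norm by \(\|x\|_\infty\) and abbreviate
\[
 \|x\|=\|x\|_{p,q}
 =\Bigl(\sum_{j\geq1}j^{q/p-1}\mu_j(x)^q\Bigr)^{1/q}.
\]
Fix \(\kappa\geq1\) with \(\|x+y\|\leq\kappa(\|x\|+\|y\|)\) on
\(\mathcal C_{p,q}\).  We have \(\|x\|_\infty\leq\|x\|=\|x^*\|\), and
\eqref{eq:maxmin} shows that
\begin{equation}\label{eq:monotone}
 x^*x\leq y^*y\quad\Longrightarrow\quad\|x\|\leq\|y\|.
\end{equation}
For any orthonormal basis of \(H\), let \(\pi_d\) be the orthogonal
projection onto the span of its first \(d\) vectors.  The density of
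the finite-rank operators gives
\begin{equation}\label{eq:tails}
 \|x-x\pi_d\|\to0,\qquad\|x-\pi_dx\pi_d\|\to0
 \qquad(x\in\mathcal C_{p,q},\ d\to\infty).
\end{equation}
Weak convergence always refers to the weak operator topology, in which
closed operator-norm balls are compact and metrizable.

Call a sequence \((x_n)\) of \emph{self-adjoint} elements of
\(\mathcal C_{p,q}\) \emph{Hilbertian}, with bounds
\(0<\alpha\leq\beta<\infty\), if
\begin{equation}\label{eq:hilbertian}
 \alpha\|t\|_2\leq\Bigl\|\sum_nt_nx_n\Bigr\|\leq\beta\|t\|_2
\end{equation}
for every finitely supported real sequence \(t=(t_n)\).  Such a
sequence tends weakly to zero, because the upper bound gives
\(\sum_n\langle x_n\xi,\xi\rangle^2\leq\beta^2\) for each unit vector
\(\xi\).

Our first lemma is a weak form of the known fact that disjoint
sequences in Lorentz spaces have blocks spanning \(\ell_q\); see
Carothers and Dilworth \cite{CD}.  We include the usual gliding hump
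argument.

\begin{lemma}\label{lem:disjoint}
If \(q\neq2\), then no sequence \((w_n)\) of self-adjoint finite-rank
operators with pairwise orthogonal ranges is Hilbertian.
\end{lemma}

\begin{proof}
Suppose that \((w_n)\) is Hilbertian with bounds \(\alpha,\beta\).
Let \(y\) be a real linear combination of \(w_1,\ldots,w_k\), let
\(R\) be its rank, and put \(z_m=m^{-1/2}(w_{k+1}+\cdots+w_{k+m})\).
Then \(\alpha\leq\|z_m\|\leq\beta\) and
\(\|z_m\|_\infty\leq\beta m^{-1/2}\).  For large \(m\), the singular
values of \(y+z_m\) are therefore the \(R\) nonzero ones of \(y\)
followed by those of \(z_m\).  Hence, as \(m\to\infty\),
\[
 \|y+z_m\|^q-\|y\|^q
 =\sum_{j\geq1}(j+R)^{q/p-1}\mu_j(z_m)^q
 =\|z_m\|^q+o(1).
\]
The last equality holds because \((j+R)/j\to1\) as \(j\to\infty\),
while each fixed term of the sum tends to zero as \(m\to\infty\).

Start from \(y=0\) and add \(N\) successive blocks in this way, each
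with error at most \(1/N\).  The result is \(y=\sum_nt_nw_n\) with
\(\|t\|_2^2=N\) and
\[
 N\alpha^q-1\leq\|y\|^q\leq N\beta^q+1.
\]
But \eqref{eq:hilbertian} gives
\(\alpha^qN^{q/2}\leq\|y\|^q\leq\beta^qN^{q/2}\).  Since \(q\neq2\),
these estimates are incompatible for large \(N\).
\end{proof}

\section{Weak limits of squares}\label{sec:squares}

Although a Hilbertian sequence tends weakly to zero, its squares keep
their size in the limit.  Related estimates appear in
\cite[Lemma~4]{AL} and \cite[Lemma~3.2]{GH} for compressions, and in
\cite[Section~4]{HSZ} for limit points.  The form we need has a direct
proof.

\begin{lemma}\label{lem:squares}
Let \(q\neq2\), and let \((x_n)\) be Hilbertian with bounds
\(\alpha,\beta\).  If \(x_n^2\to b^2\) weakly, where \(b\geq0\), then
\(b\in\mathcal C_{p,q}\) and
\[
 \frac{\alpha}{2\kappa^3}\leq\|b\|\leq\beta.
\]
\end{lemma}

\begin{proof}
We have \(\|x_n\xi\|\to\|b\xi\|\), uniformly on the unit sphere of each
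finite-dimensional subspace.  By \eqref{eq:maxmin},
\(\mu_j(b)\leq\liminf_n\mu_j(x_n)\), so Fatou's lemma gives
\(\|b\|\leq\beta\).  In particular \(\mu_j(b)\to0\), and
\(b\in\mathcal C_{p,q}\).

For the lower bound, fix \(\eps>0\) and define the \(\pi_d\) using an
orthonormal basis of eigenvectors of \(b\).  Put \(c=b+h\), where
\(h\) is diagonal in this basis, has strictly positive diagonal
entries, and satisfies \(\|h\|\leq\eps\).  For fixed \(d\), we have
\(\pi_dx_n\pi_d\to0\) and \(\pi_dx_n^2\pi_d\to\pi_db^2\pi_d\) as
\(d\times d\) matrices.  Since \(c^2-b^2\) is positive definite on
\(\pi_dH\), it follows that
\(\pi_dx_n^2\pi_d\leq\pi_dc^2\pi_d\leq c^2\) for large \(n\).

Using this and \eqref{eq:tails}, choose alternately the terms of a
subsequence, still written \((x_n)\), and projections
\(0=P_0<P_1<\cdots\) among the \(\pi_d\), so that
\[
 P_{n-1}x_n^2P_{n-1}\leq c^2,\qquad\|r_n\|\leq\eps(2\kappa)^{-n},
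\]
where \(r_n=P_{n-1}x_nP_{n-1}+(x_n-P_nx_nP_n)\).  With
\(Q_n=P_n-P_{n-1}\), we have
\[
 x_n=u_n+u_n^*+w_n+r_n,\qquad
 u_n=Q_nx_nP_{n-1},\quad w_n=Q_nx_nQ_n.
\]

Let \(t\) be real and finitely supported with \(\|t\|_2=1\), and put
\(u=\sum_nt_nu_n\).  The \(Q_n\) are pairwise orthogonal, so
\[
 u^*u=\sum_nt_n^2\,P_{n-1}x_nQ_nx_nP_{n-1}
 \leq\sum_nt_n^2\,P_{n-1}x_n^2P_{n-1}\leq c^2.
\]
Thus \(\|u^*\|=\|u\|\leq\|c\|\) by \eqref{eq:monotone}.  Also
\(\|\sum_nt_nr_n\|\leq\sum_n\kappa^n\|r_n\|\leq\eps\).  Together with
\(\|\sum_nt_nx_n\|\leq\beta\), these estimates show that
\(\|\sum_nt_nw_n\|\) is bounded above independently of \(t\).  By
Lemma~\ref{lem:disjoint}, it cannot also be bounded away from zero.
Choosing \(t\) with \(\|\sum_nt_nw_n\|\leq\eps\), we obtain
\[
 \alpha\leq\Bigl\|\sum_nt_nx_n\Bigr\|
 \leq\kappa^2(2\|c\|+2\eps)
 \leq2\kappa^3\|b\|+4\kappa^3\eps.
\]
Now let \(\eps\to0\).
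\end{proof}

\section{Proof of the embedding criterion}\label{sec:proof}

From now on the \(\pi_d\) are taken with respect to one fixed basis of
\(H\), and \(|B|\) is the Lebesgue measure of \(B\).

\begin{lemma}\label{lem:measure}
If \(q\neq2\) and \(L_q(0,1)\hookrightarrow\mathcal C_{p,q}\), then
there are constants \(\delta,\beta>0\) and a map \(\nu\) from the
measurable subsets of \((0,1)\) to the positive operators on \(H\),
countably additive in operator norm, such that
\begin{equation}\label{eq:size}
 \delta|B|^{1/q}\leq\|\nu(B)^{1/2}\|\leq\beta|B|^{1/q}
 \qquad\text{for every measurable }B.
\end{equation}
\end{lemma}

\begin{proof}
The real space \(L_q(0,1;\ell_2)\) embeds isometrically into
\(L_q((0,1)^2)\cong L_q(0,1)\) by
\((f_m)\mapsto\sum_mf_m(s)\gamma_m(\omega)\), where the \(\gamma_m\)
are independent real centered Gaussian variables normalized in
\(L_q\).  The real-linear map
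\(x\mapsto\bigl(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\bigr)\)
sends \(x\) to a self-adjoint operator on \(H\oplus H\cong H\) with
quasi-norm between \(\|x\|\) and \(2\kappa\|x\|\).  Composing the given
embedding with these two maps, we get a real-linear map \(T\) with
self-adjoint values and constants \(\alpha,\beta>0\) such that
\begin{equation}\label{eq:T}
 \alpha\|f\|_q\leq\|Tf\|\leq\beta\|f\|_q
 \qquad(f\in L_q(0,1;\ell_2)).
\end{equation}

Let \((e_m)\) be the unit vector basis of \(\ell_2\), and let
\(\mathcal D_n\), \(n\geq1\), be the set of dyadic subintervals of
\((0,1)\) of length \(2^{-n}\).  Going through the intervals level by
level, choose distinct integers \(m(I)\) so that the operators
\(y_I=T(1_Ie_{m(I)})\) satisfy
\begin{equation}\label{eq:orthogonal}
 \|\pi_ny_Iy_J\pi_n\|_\infty\leq8^{-n}
 \qquad(I,J\in\mathcal D_n,\ I\neq J).
\end{equation}
When \(J\) is reached, any sufficiently large \(m(J)\) works.  Indeed,
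\((T(1_Je_m))_m\) is Hilbertian and hence weakly null, so
\(\pi_ny_IT(1_Je_m)\pi_n\to0\) in norm for each of the finitely many
earlier \(I\).  Taking adjoints covers the products in the other order.

For measurable \(B\subset(0,1)\), put
\[
 g_n=\sum_{I\in\mathcal D_n}1_Ie_{m(I)},\qquad
 x_n(B)=T(1_Bg_n),\qquad
 \nu(B)=\lim_{n\to\mathcal U}x_n(B)^2,
\]
where the limit is weak and \(\mathcal U\) is a fixed free ultrafilter
on \(\mathbb N\).  If \(|B|=0\), then \(\nu(B)=0\).  Suppose that
\(|B|>0\).  The vectors \(g_n(s)\), \(n\geq1\), are orthonormal for
almost every \(s\), so \((x_n(B))\) is Hilbertian with bounds
\(\alpha|B|^{1/q}\) and \(\beta|B|^{1/q}\).  By metrizability, some
subsequence of \((x_n(B)^2)\) converges weakly to \(\nu(B)\).
Lemma~\ref{lem:squares} now gives \eqref{eq:size} with
\(\delta=\alpha/(2\kappa^3)\).

To prove additivity, first let \(A\) and \(B\) be disjoint finite
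unions of dyadic intervals.  For large \(n\), the product
\(x_n(A)x_n(B)\) is a sum of at most \(4^n\) terms \(y_Iy_J\) with
distinct \(I,J\in\mathcal D_n\).  By \eqref{eq:orthogonal},
\(\|\pi_nx_n(A)x_n(B)\pi_n\|_\infty\leq2^{-n}\).  The operators
\(x_n(A)x_n(B)\) are uniformly bounded, so they and their adjoints tend
weakly to zero.  Expanding \((x_n(A)+x_n(B))^2\) gives
\begin{equation}\label{eq:additive}
 \nu(A\cup B)=\nu(A)+\nu(B).
\end{equation}
For arbitrary measurable \(B,B'\), \eqref{eq:T} gives
\(\|x_n(B)\|_\infty\leq\beta\) and
\(\|x_n(B)-x_n(B')\|_\infty\leq\beta|B\triangle B'|^{1/q}\).  Therefore
\[
 \|\nu(B)-\nu(B')\|_\infty\leq2\beta^2|B\triangle B'|^{1/q}.
\]
Two disjoint measurable sets can be approximated in measure by disjoint
finite unions of dyadic intervals.  This continuity thus extends
\eqref{eq:additive} to all disjoint measurable sets, and it also yields
countable additivity.
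\end{proof}

Lyapunov's convexity theorem \cite[Theorem~5.5]{Rudin} states that if
\(\lambda_1,\ldots,\lambda_k\) are nonatomic finite signed measures on
a \(\sigma\)-algebra, then the range of
\(B\mapsto(\lambda_1(B),\ldots,\lambda_k(B))\) is convex.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that \(q\neq2\) and \(L_q(0,1)\hookrightarrow\mathcal C_{p,q}\).
Take \(\nu\) from Lemma~\ref{lem:measure} and put
\(b=\nu((0,1))^{1/2}\), so that \(\delta\leq\|b\|\leq\beta\).

If \(q<2\), divide \((0,1)\) into \(N\) intervals of equal length.
Additivity and \eqref{eq:size} give
\[
 \|b^2\|_\infty\leq\beta^2N^{1-2/q}\longrightarrow0
 \qquad(N\to\infty).
\]
Hence \(b=0\), a contradiction.

If \(q>2\), fix \(0<t<1\) and \(d\geq1\).  The real and imaginary parts
of the entries of \(\pi_d\nu(\cdot)\pi_d\) are absolutely continuous
measures, hence nonatomic.  Lyapunov's theorem, applied to them
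together with Lebesgue measure, provides a set \(B\) with
\[
 |B|=t,\qquad\pi_d\nu(B)\pi_d=t\,\pi_db^2\pi_d.
\]
Put \(a=\nu(B)^{1/2}\).  The second identity gives
\(\|a\pi_d\|=t^{1/2}\|b\pi_d\|\leq\beta t^{1/2}\).  Since \(\nu\) is
positive and additive, \(a^2\leq b^2\), and so
\(\|a(1-\pi_d)\|\leq\|b(1-\pi_d)\|\) by \eqref{eq:monotone}.
Consequently,
\[
 \delta t^{1/q}\leq\|a\|
 \leq\kappa\bigl(\beta t^{1/2}+\|b(1-\pi_d)\|\bigr).
\]
The two outer expressions do not involve \(B\).  Letting
\(d\to\infty\) and using \eqref{eq:tails}, we get
\(\delta\leq\kappa\beta\,t^{1/2-1/q}\), which is false for small \(t\).

Finally, let \(q=2\) and fix a unit vector \(\eta\in H\).  The map
\(\xi\mapsto\langle\,\cdot\,,\eta\rangle\xi\) embeds
\(H\cong L_2(0,1)\) isometrically into \(\mathcal C_{p,2}\).
\end{proof}

\end{document}
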